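\documentclass[oneside,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{condition}[thm]{Condition}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\hbf}{\mathbf{h}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}

\title[]{Burgess bounds for short character sums evaluated at Cullen numbers}
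\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain a power saving for multiplicative character sums modulo a prime $p$ along the sequences $n2^n+1$, $g^n+n^m$, and more generally $f((an+b)g^n)$, over every interval of length at least $p^{3/4+\kappa}$. The bound is uniform in $g$ and permits a real polynomial phase. When $g$ is a primitive root, the method of completion gives nothing for intervals of length at most $p$. The main step is a proof of square-root cancellation for a family of three-dimensional character sums of unbounded degree.
\end{abstract}

\maketitle

\section{Introduction}
Let $p$ be a prime, and let $\chi,\psi$ be multiplicative characters of $\F_p$. All characters, including the principal one, are taken to vanish at $0$. For a polynomial $f\in\F_p[z]$ of degree $D\geq1$, put
\[ \Phi(z)=\psi(z)\chi(f(z)). \]
Given $a,g\in\F_p^*$, $b\in\F_p$, a real polynomial $Q$, and integers $N$ and $H\geq1$, define
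\[ S(N,H)=\sum_{N<n\leq N+H} e(Q(n))\,\Phi\big((an+b)g^n\big), \]
where $e(t)=e^{2\pi i t}$. The basic examples are, in essence,
\beq\label{examples}
\sum_{N<n\leq N+H}\chi(ng^n+1),\qquad \sum_{N<n\leq N+H}\chi(g^n+n).
\eeq
For $g=2$ the first sum measures the distribution of power residues among the Cullen numbers $n2^n+1$, whose arithmetic is studied for instance in \cite{Hoo76,LS07}. We ask how small $H$ may be if the trivial bound $H$ is to be improved.

The classical tool for character sums along recurrence sequences is completion; see \cite[Ch.~5]{EPSW03}. For $\chi(g^n+c)$ it succeeds within a period once $H$ is a little larger than $p^{1/2}$ \cite{DW92,Yu01}. The sums (\ref{examples}) are harder because $n$ occurs both as a residue modulo $p$ and as an exponent. If $g$ is a primitive root, the summands have period $p(p-1)$, and almost all of the twisted complete sums are products of two Gauss sums, of absolute value $p$. Completion therefore yields $O(p\log p)$, and the refinement in \cite{FKMRRS17} yields $o(H)$ when $H/p\to\infty$. Even the sum over $1\leq n\leq p$ is beyond these methods. We know of no earlier nontrivial estimate for (\ref{examples}) with $H\leq p$ that holds for every primitive root $g$.

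Here we prove such an estimate, under the following condition.

\begin{condition}[admissible]\label{cond}
The function $\Phi$ is admissible if $f$ has a root $s\neq0$ in $\overline{\F}_p$ whose multiplicity is not divisible by the order of $\chi$.
\end{condition}

If this fails, then away from its zeros $\Phi$ is a constant multiple of a character, and $S(N,H)$ reduces to a mixed sum of the type treated in \cite{Cha10,HBP15}.

\begin{thm}\label{thm_main}
Fix $d,D\geq1$ and $0<\kappa\leq1/4$. Suppose that $\Phi$ is admissible and that $Q$ has degree at most $d$. Then for all $a,g\in\F_p^*$, all $b\in\F_p$, all $N$, and all $H\geq p^{3/4+\kappa}$,
\[ |S(N,H)|\ll Hp^{-\delta},\qquad \delta=\frac{\kappa^2}{220\,d^2}. \]
The implied constant depends only on $d,D,\kappa$.
\end{thm}

\noindent\emph{Remark:} Nothing is assumed about the order of $g$. For a primitive root, the threshold $p^{3/4}$ is roughly the $3/8$-th power of the period.

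The theorem covers every ternary linear recurrence with one double and one simple characteristic root, and in particular the Cullen numbers and the Woodall numbers $n2^n-1$.

\begin{cor}\label{cor}
Fix $m\geq1$ and $0<\kappa\leq1/4$, and let $H\geq p^{3/4+\kappa}$. Let $w_n=(an+b)\lambda^n+c\mu^n$, where $a,c,\lambda,\mu\in\F_p^*$ and $b\in\F_p$. For every non-principal $\chi$ and every $g\in\F_p^*$,
\[ \sum_{N<n\leq N+H}\chi(w_n)\ll_\kappa Hp^{-\kappa^2/220},\qquad
\sum_{N<n\leq N+H}\chi(g^n+cn^m)\ll_{\kappa,m} Hp^{-\kappa^2/220}. \]
Moreover, the number of $n\in(N,N+H]$ for which $w_n$ is a primitive root modulo $p$ is
\[ \frac{\varphi(p-1)}{p-1}H+O_\kappa\big(Hp^{-\kappa^2/221}\big). \]
\end{cor}

Two neighbouring lines of work should be mentioned. For additive characters, sums with exponential functions can be estimated in very short ranges by sum-product methods \cite{Bou05}; see also \cite{Shp13} for sums that combine exponential and rational functions. The sum-product arguments use the additivity of the character in an essential way. For multiplicative characters, Burgess's method \cite{Bur62} has been extended to forms by Pierce and Xu \cite{PX20} and Pierce \cite{Pie20}, and to certain inhomogeneous polynomials in many variables by Chu \cite{Chu26}. In these works the character is evaluated at a polynomial of bounded degree.

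\subsection{Method of proof}
The argument has an analytic half and a geometric half.
\begin{enumerate}
\item We shift $n$ by products $vh$, as in the versions of Burgess's method in \cite{FI85,FM98,KMS17}. As a function of $h$, the shifted sequence has the shape $(x+hy)u^h$. This involves only three parameters, whereas almost $H^2$ pairs $(n,v)$ are available. The phase is replaced by one of finitely many fixed polynomials, a device taken from \cite{Cha10,HBP15,Pie20}.
\item We prove square-root cancellation for most of the resulting complete sums over $(u,x,y)$. The threshold in Theorem \ref{thm_main} is the point at which $H^2=p^{3/2}$.
\end{enumerate}

Square-root cancellation in just two of the three variables would only recover the range $H>p$. The stratification theorem of Xu \cite{Xu20} is not available, since the shifts $h$ occur as exponents and do not vary in an algebraic family. Nor can we show that the divisors on which the summand is singular are in general position modulo $p$. We show instead that there are usually few degenerate points compared with the degree. We then prove a vanishing theorem that tolerates a small number of degenerate points.

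Deducing vanishing from nontrivial local monodromy together with affineness is a familiar technique \cite{EV86,CDO03}. The idea that positivity can outweigh a limited number of singular points is in the spirit of Nori's work \cite{Nor83}.

\section{Introducing the associated complete sums}\label{sec_complete}

From now on $\Phi$ is admissible, $s$ is the root in Condition \ref{cond}, and $k=\overline{\F}_p$. Let $\Sigma\subset k$ be the set of roots of $zf(z)$. Thus $0,s\in\Sigma$, we have $|\Sigma|\leq D+1$, and $\Phi$ vanishes on $\Sigma\cap\F_p$. Let $r\geq2$ and $2\leq K<p$ be integers. Implied constants may depend on $r,d,D$. For an integer $h$, define
\[ z_h=z_h(u,x,y)=(x+hy)u^h,\qquad (u,x,y)\in k^*\times k^2. \]
The estimate that drives the Burgess argument is the following.

\begin{prop}\label{prop_moment}
For any complex numbers $\gamma_h$ with $|\gamma_h|\leq1$,
\[ \sum_{u\in\F_p^*}\sum_{x,y\in\F_p}\Big|\frac1K\sum_{h=1}^K\gamma_h\Phi(z_h)\Big|^{2r}\ll Kp^{3/2}+p^3K^{-(2r-3)/28}. \]
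\end{prop}

On expanding the power, one meets the sums
\[ T(\hbf)=\sum_{u\in\F_p^*}\sum_{x,y\in\F_p}\prod_{\nu=1}^r\Phi(z_{h_\nu})\overline{\Phi(z_{h_{r+\nu}})},\qquad \hbf=(h_1,\ldots,h_{2r})\in[1,K]^{2r}. \]
Let $\Hcal$ be the set of entries of $\hbf$, and let $i\in\Hcal$. We call a point $(u,x,y)\in k^*\times k^2$ \emph{degenerate for $i$} if $z_i\in\Sigma\setminus\{0\}$ at this point and
\[ \#\{h\in\Hcal\setminus\{i\}:z_h\in\Sigma\}\geq\begin{cases}3&\text{if }y\neq0,\\ 2&\text{if }y=0.\end{cases} \]
Let $\Bcal_i\subset k^*$ be the set of $u$-coordinates of such points.

\begin{thm}\label{thm_complete}
Suppose that $i_1<i_2<i_3<i_4$ each occur exactly once in $\hbf$, and that the set $\Bcal=\Bcal_{i_1}\cup\cdots\cup\Bcal_{i_4}$ satisfies
\beq\label{gap}
8|\Bcal|<i_3-i_2.
\eeq
Then $T(\hbf)\ll Kp^{3/2}$.
\end{thm}

We prove this in \S\ref{sec_geom}, and deduce Proposition \ref{prop_moment} in \S\ref{sec_count}.

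\subsection{Elementary properties of the functions $z_h$}
Distinct integers in $[1,K]$ are distinct modulo $p$. Hence for fixed $u$, any two of $z_1,\ldots,z_K$ are linear coordinates on the $(x,y)$-plane. Any three satisfy
\beq\label{relation}
(j-l)u^{-i}z_i+(l-i)u^{-j}z_j+(i-j)u^{-l}z_l=0.
\eeq

\begin{lemma}\label{lemma_triple}
Let $i,j,l\in[1,K]$ be distinct, and let $\sigma_i,\sigma_j,\sigma_l\in k$ be not all zero. Then
\[ \Delta(u)=(j-l)\sigma_iu^{-i}+(l-i)\sigma_ju^{-j}+(i-j)\sigma_lu^{-l} \]
vanishes to order at most $2$ at each point of $k^*$. The system $z_i=\sigma_i$, $z_j=\sigma_j$, $z_l=\sigma_l$ has at most $K$ solutions in $k^*\times k^2$.
\end{lemma}
\begin{proof}
At a zero of order at least $3$, the functions $(u\,\frac{d}{du})^m\Delta$ vanish for $m=0,1,2$. By the Vandermonde determinant, all three terms of $\Delta$ would vanish there, which is impossible. In a solution of the system, $u$ is one of the at most $K$ zeros of $\Delta$ in $k^*$, by (\ref{relation}), and $u$ determines $x,y$.
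\end{proof}

\begin{lemma}\label{lemma_few}
Let $u,y,\sigma\in k^*$ and $x\in k$. Among $L\leq p$ consecutive integers $h$, at most $2L^{1/2}$ satisfy $(x+hy)u^h=\sigma$.
\end{lemma}
\begin{proof}
If $h$ and $h+m$ are both solutions, with $0<m<L$, then
\[ (u^m-1)(x+hy)=-myu^m\neq0. \]
So $m$ determines $h$. The number $n$ of solutions therefore satisfies $n(n-1)/2<L$.
\end{proof}

\subsection{Key results from \'etale cohomology}
Fix a prime $\ell\neq p$. Sheaves are constructible $\overline{\mathbb{Q}}_\ell$-sheaves, and schemes are separated and of finite type. Cohomology is always taken over $k$. We collect the standard theorems that we need.

\begin{letterthm}\label{thm_A}
Let $U$ be smooth of pure dimension $n$, and let $\Lcal$ be a lisse sheaf of rank one on $U$, of finite order prime to $p$.
\begin{enumerate}[label=(\alph*)]
\item (Artin vanishing \cite[XIV]{SGA4}.) If $Y$ is affine and the support of $\Gcal$ has dimension at most $n$, then $H^m(Y,\Gcal)=0$ for $m>n$.
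\item (Duality \cite[XVIII]{SGA4}, \cite{SGA45}.) For a morphism $\rho:U\to Y$, the space $H^m_c(Y,R\rho_*\Lcal)$ is dual to $H^{2n-m}(Y,R\rho_!\Lcal^\vee)$.
\item (K\"unneth formula \cite[4.2.7]{BBD82}.) For open immersions $\iota_1,\iota_2$,
\[ R(\iota_1\times\iota_2)_*(\Gcal_1\boxtimes\Gcal_2)\cong R\iota_{1*}\Gcal_1\boxtimes R\iota_{2*}\Gcal_2. \]
\item (Deligne; see \cite{Ill81}.) The sheaf $\Lcal$ and the constant sheaf on $U$ have the same compactly supported Euler characteristic.
\item (Trace formula and \cite[3.3.1]{Del80}.) If $U,\Lcal$ are defined over $\F_p$ and $\Lcal$ is pure of weight $0$, then the sum of the trace function of $\Lcal$ over $U(\F_p)$ has absolute value at most $\sum_mp^{m/2}\dim H^m_c(U,\Lcal)$.
\end{enumerate}
\end{letterthm}

For a Kummer sheaf $\Kcal$ on $\Gm$ and an invertible function $G$, we write $\Kcal(G)=G^*\Kcal$, so that $\Kcal(G_1G_2)\cong\Kcal(G_1)\otimes\Kcal(G_2)$. If $\Kcal$ is nontrivial, its derived direct image under $\Gm\to\A^1$ has stalk zero at the origin.

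We also use Weil's bound \cite[Thm.~11.23]{IK04}. If a polynomial $G$ has $n$ distinct roots, one of which has multiplicity not divisible by the order of a character $\omega$, then $|\sum_{x\in\F_p}\omega(G(x))|\leq(n-1)p^{1/2}$.

\section{Carrying out the Burgess argument}\label{sec_burgess}

In this section we assume Proposition \ref{prop_moment} and derive a bound for $S(N,H)$.

\begin{prop}\label{prop_S}
Put $M=d(d+3)/2$. If $K^2\leq H\leq p$, then
\[ |S(N,H)|\ll \frac HK+H\left(\frac{K^{M+2}}{H^2}\Big\{Kp^{3/2}+p^3K^{-(2r-3)/28}\Big\}\right)^{1/2r}. \]
\end{prop}

Set $V=\lfloor H/K^2\rfloor$, so that $1\leq V<p$. For $1\leq v\leq V$ and $1\leq h\leq K$, replacing $n$ by $n+vh$ in the summand changes $S(N,H)$ by $O(H/K)$. We have
\[ (a(n+vh)+b)g^{n+vh}=z_h(u,x,y), \]
where
\beq\label{param}
u=g^v,\qquad x=(an+b)g^n,\qquad y=avg^n.
\eeq
Let $\Acal(u,x,y)$ count the pairs $(n,v)\in(N,N+H]\times[1,V]$ that satisfy (\ref{param}).

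\begin{lemma}\label{lemma_energy}
We have $\sum\Acal=HV$ and $\sum\Acal^2\leq3HV$.
\end{lemma}
\begin{proof}
The first claim is clear. Suppose that $(n,v)$ and $(n',v')$ give the same triple, and let $t$ be the order of $g$. Comparing $u$ shows that $v'=v+jt$ with $|j|<V/t$. Comparing $y$ shows that $v'=\gamma v$ in $\F_p$, where $\gamma$ is a power of $g$. If $j\neq0$, then $(\gamma-1)v=jt\neq0$ in $\F_p$, so that $(j,\gamma)$ determines $v$. Hence at most $V+(2V/t)t=3V$ pairs $(v,v')$ occur. Comparing $x/y$ gives $(an+b)/v=(an'+b)/v'$ in $\F_p$. Since $H\leq p$, the values $v,v',n$ determine $n'$.
\end{proof}

\subsection{Approximation of the phase}
Let $\Theta$ be the set of polynomials $\theta(h)=\sum_{j=1}^d\theta_jh^j$ in which $\theta_j\in[0,1)$ is a multiple of $K^{-j-1}$. Then $|\Theta|=K^M$. For each $n,v$ there is $\theta\in\Theta$ such that
\[ e(Q(n+vh))=e(Q(n))\,e(\theta(h))+O(1/K),\qquad 1\leq h\leq K. \]
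Define
\[ W(u,x,y)=\max_{\theta\in\Theta}\Big|\frac1K\sum_{h=1}^Ke(\theta(h))\Phi(z_h)\Big|. \]
Averaging over $v$ and $h$ gives $|S(N,H)|\leq V^{-1}\sum\Acal W+O(H/K)$. By H\"older's inequality and Lemma \ref{lemma_energy},
\[ \frac1V\sum\Acal W\leq\frac1V\Big(\sum\Acal\Big)^{1-1/r}\Big(\sum\Acal^2\Big)^{1/2r}\Big(\sum W^{2r}\Big)^{1/2r}\ll H\Big(\frac1{HV}\sum W^{2r}\Big)^{1/2r}. \]
We bound the maximum in $W^{2r}$ by the sum over $\Theta$, and apply Proposition \ref{prop_moment} to each of the $K^M$ terms. Since $V\gg H/K^2$, this proves Proposition \ref{prop_S}.

\section{Cancellation in the complete sums}\label{sec_geom}

We now prove Theorem \ref{thm_complete}. Put
\[ J=\{i_1,i_2,i_3,i_4\},\qquad B(u)=\prod_{u_0\in\Bcal}(u-u_0)^2,\qquad X^\circ=(\Gm\setminus\Bcal)\times\A^2. \]
Let $U\subset X^\circ$ be the open set on which $z_h\notin\Sigma$ for all $h\in\Hcal$. The sets $\Sigma$ and $\Bcal$ are Galois stable, so $U$ is a smooth affine threefold defined over $\F_p$.

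On $U(\F_p)$, the summand of $T(\hbf)$ is the trace function of a tensor product $\Lcal$ of Kummer sheaves, which is pure of weight $0$. Over $k$ we may write
\beq\label{L_dfn}
\Lcal\cong\bigotimes_{h\in\Hcal}\bigotimes_{\sigma\in\Sigma}\Kcal_{h,\sigma}(z_h-\sigma).
\eeq
Each $i\in J$ occurs only once in $\hbf$, so Condition \ref{cond} shows that $\Kcal_{i,s}$ is nontrivial for $i\in J$. We assume nothing about the other factors.

\begin{prop}\label{prop_vanish}
For $m<3$, we have $H^m(U,\Lcal)=H^m(U,\Lcal^\vee)=0$.
\end{prop}

The dual sheaf has a description of the same kind, so it is enough to treat $\Lcal$. We work over $k$ until \S\ref{sec_deduce}.

\subsection{A criterion for vanishing}

\begin{lemma}\label{lemma_crit}
Let $\iota:U\to X$ be an open immersion into a proper scheme, and let $Z\subset X\setminus U$ be closed. Suppose that
\begin{enumerate}[label=(\roman*)]
\item $R\iota_*\Lcal$ vanishes on $Z$;
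\item there is a morphism $\phi$ from $X\setminus Z$ to an affine space $\A$ whose restriction to $U$ has finite fibres.
\end{enumerate}
Then $H^m(U,\Lcal)=0$ for $m<3$.
\end{lemma}
\begin{proof}
Let $\Gcal$ be the restriction of the complex $R\iota_*\Lcal$ to $X\setminus Z$. By (i) and the properness of $X$, the natural map
\[ H^m_c(X\setminus Z,\Gcal)\longrightarrow H^m(X\setminus Z,\Gcal)=H^m(U,\Lcal) \]
is an isomorphism. This map factors as
\[ H^m_c(\A,R\phi_!\Gcal)\longrightarrow H^m_c(\A,R\phi_*\Gcal)\longrightarrow H^m(\A,R\phi_*\Gcal). \]
Write $\rho=\phi|_U$, so that $R\phi_*\Gcal=R\rho_*\Lcal$. By Theorem \ref{thm_A}(b), the middle group is dual to $H^{6-m}(\A,R\rho_!\Lcal^\vee)$. As $\rho$ has finite fibres, $R\rho_!\Lcal^\vee$ is a single sheaf in degree $0$, with support of dimension at most $3$. By Theorem \ref{thm_A}(a), the middle group vanishes for $m<3$.
\end{proof}

\noindent\emph{Remark:} The open set $X\setminus Z$ need not be affine, and $\phi$ need not be proper. This freedom lets us modify $X$ crudely above $\Bcal$.

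\subsection{Construction of the compactification}
Cover the projective $u$-line by two charts, each equipped with a regular function $\beta$:
\[ C_1=\Gm,\quad \beta=B(u);\qquad\qquad C_2=\PP^1\setminus\Bcal,\quad\beta=1. \]
On either chart put
\[ \tau_{h,\sigma}=\frac{z_h-\sigma}{\beta},\qquad (h,\sigma)\in\Hcal\times\Sigma. \]
The map $(u,(\tau_{h,\sigma}))$ is a closed immersion of $X^\circ$ into $(\Gm\setminus\Bcal)\times\A^{\Hcal\times\Sigma}$. For $\nu=1,2$, let $X_\nu$ be the reduced closure of its image in $C_\nu\times(\PP^1)^{\Hcal\times\Sigma}$. Since $B$ is a unit on $C_1\cap C_2$, these closures glue to an integral scheme $X$. It is proper over $\PP^1$, and it contains $X^\circ$ as a dense open set. Let $\iota:U\to X$ be the inclusion, and define
\[ Z=\bigcup_{i\in J}\{\tau_{i,s}=0\}. \]
On either chart, we refer to $u$, $\beta$ and all the $\tau_{h,\sigma}$ as the \emph{defining functions}. They are morphisms to $\PP^1$, and $U$ is exactly the locus where all of them take values in $\Gm$.

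\begin{lemma}\label{lemma_split}
Let $P\in Z$ be a closed point, with $\tau_{i,s}(P)=0$ and $i\in J$. Put $t=\tau_{i,s}$. There are an open neighbourhood $\Omega$ of $P$, a scheme $Y$, and an \'etale map $(t,\eta):\Omega\to\A^1\times Y$ with the following property. Every defining function other than $t$ is the product of a unit on $\Omega$ and the pullback by $\eta$ of a morphism $Y\to\PP^1$.
\end{lemma}
\begin{proof}
Let $u_0=u(P)$, and let $E$ be the set of pairs $(h,\sigma)$ with $\tau_{h,\sigma}(P)=0$. For such a pair, $z_h=\sigma+\beta\tau_{h,\sigma}$ is regular at $P$, with value $\sigma$. In particular, distinct pairs in $E$ have distinct first entries.

\emph{Case 1: $u_0\in\Gm$ and $|E|\leq2$.} Choose $j\in\Hcal\setminus\{i\}$ so that every pair in $E$ has first entry $i$ or $j$. By (\ref{relation}), we can write $z_h=A_hz_i+A_h'z_j$ with $A_h,A_h'\in k[u,u^{-1}]$ and $A_j=0$. Then
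\[ \tau_{h,\sigma}=A_ht+\rho_{h,\sigma},\qquad \rho_{h,\sigma}=\frac{A_hs+A_h'z_j-\sigma}{\beta}. \]
The functions $(t,u,z_j)$ are coordinates on $X^\circ$, and $\rho_{h,\sigma}$ depends only on $(u,z_j)$.

Restrict to the part of the chart where $u\in\Gm$ and $t\neq\infty$. There the translations $\tau_{h,\sigma}\mapsto\tau_{h,\sigma}-A_ht$, for $(h,\sigma)\neq(i,s)$, define an automorphism of the ambient space. It identifies this part of $X$ with $\A^1\times Y$, where $Y$ is the closure of the image of $(u,(\rho_{h,\sigma}))$.

The functions $u$, $\beta$ and $\tau_{j,\sigma}=\rho_{j,\sigma}$ come from $Y$. Every remaining pair $(h,\sigma)\neq(i,s)$ lies outside $E$. For such a pair, $\rho_{h,\sigma}(P)=\tau_{h,\sigma}(P)\neq0$, so $1/\rho_{h,\sigma}$ is regular at $P$. In the factorization
\[ \tau_{h,\sigma}=(1+A_ht/\rho_{h,\sigma})\,\rho_{h,\sigma}, \]
the first factor is therefore a unit at $P$.

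\emph{Case 2: $u_0\in\Gm$ and $|E|\geq3$.} Take three pairs $(i,\sigma_i)$, $(j,\sigma_j)$, $(l,\sigma_l)$ in $E$, with $\sigma_i=s$. With $\Delta$ as in Lemma \ref{lemma_triple}, the relation (\ref{relation}) shows that $\Delta/\beta$ is regular at $P$ and vanishes there. If $u_0\in\Bcal$, then $\beta=B$ has a double zero at $u_0$, and Lemma \ref{lemma_triple} shows that $\beta/\Delta$ is also regular at $P$. This is impossible, so $u_0\notin\Bcal$.

Since $z_i,z_j$ are regular at $P$, so is every $z_h$. Thus $P$ is a point $(u_0,x,y)$ of $X^\circ$, and it is not degenerate for $i$. It follows that $|E|=3$ and $y\neq0$. The gradient of $z_h$ with respect to $(x,y,u)$ is $u^h(1,\,h,\,(hx+h^2y)/u)$, so
\[ \det\frac{\partial(z_i,z_j,z_l)}{\partial(x,y,u)}=y\,u^{i+j+l-1}(j-i)(l-i)(l-j)\neq0. \]
Hence $(t,\tau_{j,\sigma_j},\tau_{l,\sigma_l})$ is \'etale at $P$. All the other defining functions are units at $P$, and we take $Y=\A^2$.

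In the two remaining cases $u_0\in\{0,\infty\}$. Then $\beta=1$, and we may identify $X_2$ with the closure of the image of $(u,(z_h))$ in $C_2\times(\PP^1)^{\Hcal}$.

\emph{Case 3: $u_0\in\{0,\infty\}$, and $z_h(P)\in\{0,\infty\}$ for all $h\neq i$.} Dilating $(x,y)$ multiplies all the $z_h$ by the same scalar. The open set $\{z_i\in\Gm\}$ of $X_2$ is therefore $\Gm\times Y$, where $Y$ is the closure of the image of $(u,(z_h/z_i))$. For $\sigma\neq s$, the function $z_i-\sigma$ is a unit at $P$. For $h\neq i$, the function $z_h-\sigma$ is a unit at $P$ if $z_h(P)=0\neq\sigma$, and otherwise it is a unit times $z_h/z_i$.

\emph{Case 4: $u_0\in\{0,\infty\}$, and $z_j(P)\in\Gm$ for some $j\neq i$.} For $h\neq i,j$, the relation (\ref{relation}) gives
\[ z_h=c\,u^{h-i}z_i+c'u^{h-j}z_j,\qquad c,c'\in k^*. \]
The two exponents are distinct and nonzero. So near the point $(u_0,z_i(P),z_j(P))$ of $\PP^1\times\Gm^2$, the function $z_h$ is a unit times $u^m$ for some $m\neq0$. In particular it is a morphism to $\PP^1$ there. Hence $(u,z_i,z_j)$ is a local isomorphism at $P$. Each $z_h-\sigma$ with $h\neq i,j$ is a unit times a power of $u$, and $z_i-\sigma$ is a unit for $\sigma\neq s$. We take $Y=\PP^1\times\Gm$ and $\eta=(u,z_j)$.
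\end{proof}

\subsection{Proof of Proposition \ref{prop_vanish}}
We check the two hypotheses of Lemma \ref{lemma_crit}.

For (i), it suffices by constructibility to consider a closed point $P\in Z$. Apply Lemma \ref{lemma_split}, and let $Y^\circ\subset Y$ be the open set on which all the morphisms $Y\to\PP^1$ given by that lemma take values in $\Gm$. Then $U\cap\Omega$ is the inverse image of $\Gm\times Y^\circ$.

Substitute $z_h-\sigma=\beta\tau_{h,\sigma}$ in (\ref{L_dfn}). Up to a tensor factor that is lisse on all of $\Omega$, the sheaf $\Lcal|_{U\cap\Omega}$ is the pullback of $\Kcal_{i,s}\boxtimes\Gcal$ for some lisse sheaf $\Gcal$ on $Y^\circ$. Direct images commute with \'etale base change, and $\Kcal_{i,s}$ is nontrivial. Since $t(P)=0$, Theorem \ref{thm_A}(c) shows that $(R\iota_*\Lcal)_P=0$.

For (ii), put $F=\prod_{i\in J}(z_i-s)$, and consider the four rational functions
\[ \phi=\frac{B(u)^4u^{i_2}}{F}\cdot(x,\,y,\,ux,\,uy). \]
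On either chart and for each $i\in J$, the function
\[ G_i=\frac{\beta^4z_i}{F}=\Big(\beta+\frac{s}{\tau_{i,s}}\Big)\prod_{j\in J\setminus\{i\}}\frac1{\tau_{j,s}} \]
is regular away from $Z$. Both $x$ and $y$ are $k$-linear combinations of the functions $u^{-i}z_i$, for any two chosen indices $i$. So each component of $\phi$ is a $k$-linear combination, over these two indices, of
\beq\label{terms}
(B/\beta)^4u^{m-i}\,G_i,\qquad m\in\{i_2,i_2+1\}.
\eeq
Above a finite value of $u$ we choose the indices $i_1,i_2$. Then $m-i\geq0$, and the coefficient of $G_i$ in (\ref{terms}) is regular. Above $u=\infty$ we choose $i_3,i_4$. Then the coefficient is a rational function of $u$ of degree at most $8|\Bcal|+i_2+1-i_3$. By (\ref{gap}) this is at most $0$, so the coefficient is again regular. Thus $\phi$ is a morphism $X\setminus Z\to\A^4$.

On $U$ we have $B(u)\neq0$, and also $(x,y)\neq(0,0)$ because $0\in\Sigma$. Hence the value of $\phi$ at a point of $U$ determines $u$, and then it determines $(x_0,y_0)=(x/F,y/F)$. The point must be $(u,\lambda x_0,\lambda y_0)$, where $\lambda$ is a root of the polynomial $F(u,\lambda x_0,\lambda y_0)-\lambda$. This polynomial has constant term $s^4\neq0$, so the fibres of $\phi|_U$ are finite. Proposition \ref{prop_vanish} follows.

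\subsection{Proof of Theorem \ref{thm_complete}}\label{sec_deduce}
By duality, Proposition \ref{prop_vanish} gives $H^m_c(U,\Lcal)=0$ for $m>3$. Since $U$ is affine, duality and Artin vanishing give the same for $m<3$. By Theorem \ref{thm_A}(d), the dimension of $H^3_c(U,\Lcal)$ is the absolute value of the Euler characteristic of $U$.

We compute this by inclusion-exclusion over the $O(1)$ divisors $\{z_h=\sigma\}$ in $X^\circ$. By Lemma \ref{lemma_triple}, every intersection of these divisors either has at most $K$ points or is isomorphic to the product of $\Gm\setminus\Bcal$ with an affine space, possibly of dimension $0$. In the second case its Euler characteristic is $-|\Bcal|$, and $|\Bcal|<K$ by (\ref{gap}). Thus $\dim H^3_c(U,\Lcal)\ll K$. By Theorem \ref{thm_A}(e), the points of $U(\F_p)$ contribute $O(Kp^{3/2})$ to $T(\hbf)$.

The summand vanishes on $X^\circ\setminus U$, so it remains to consider $u\in\Bcal\cap\F_p$. Fix such a $u$, and fix $y$. Express $\psi^{\pm1}$ and $\chi^{\pm1}$ as positive powers of a character $\omega$ of order $p-1$. The summand becomes $\omega(G(x))$ for a polynomial $G$ whose roots are
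\[ \sigma u^{-h}-hy,\qquad (h,\sigma)\in\Hcal\times\Sigma. \]
Outside $O(1)$ values of $y$, the root attached to $(i_1,s)$ differs from all the others. Its multiplicity is then not divisible by $p-1$, and Weil's bound applies to the sum over $x$. So each such $u$ contributes $O(p^{3/2})$. As $|\Bcal|<K$, Theorem \ref{thm_complete} is proved.

\section{Counting the exceptional tuples}\label{sec_count}

We show that Theorem \ref{thm_complete} applies to all but a very small proportion of tuples.

\begin{lemma}\label{lemma_count}
The number of $\hbf\in[1,K]^{2r}$ for which the hypotheses of Theorem \ref{thm_complete} cannot be met is $O(K^{2r-(2r-3)/28})$.
\end{lemma}

Proposition \ref{prop_moment} follows at once. Its left-hand side is at most $K^{-2r}\sum_{\hbf}|T(\hbf)|$. We use $|T(\hbf)|\leq p^3$ for the tuples counted in the lemma, and Theorem \ref{thm_complete} for the rest.

\subsection{Proof of Lemma \ref{lemma_count}}
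Put $C=64(2r)^3(D+1)^3$. We say that a position $\nu\in\{1,\ldots,2r\}$, with entry $i=h_\nu$, is \emph{irregular} if one of the following holds for some entries $j,l,m$ taken from positions other than $\nu$.
\begin{enumerate}[label=(R\arabic*)]
\item $|i-j|\leq CK^{3/4}$.
\item $j\neq l$ and $\gcd(i-j,l-j)>K^{3/4}$.
\item $j,l,m$ are distinct, and more than $K^{3/4}$ points of $k^*\times k^2$ satisfy
\[ y\neq0,\qquad z_i\in\Sigma\setminus\{0\},\qquad z_j,z_l,z_m\in\Sigma. \]
\end{enumerate}
The positions from which $j,l,m$ are taken are called \emph{witnesses} for $\nu$.

Suppose first that $\nu$ is regular. As (R3) fails, at most $(2r)^3K^{3/4}$ points with $y\neq0$ are degenerate for $i$. At a degenerate point with $y=0$ we have $z_h=xu^h$ and $x\neq0$. Prescribing $z_i,z_j,z_l$ then prescribes $u^{i-j}$ and $u^{l-j}$. As (R2) fails, this leaves at most $K^{3/4}$ choices for $u$. Altogether,
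\[ |\Bcal_i|\leq\big\{(2r)^3+(2r)^2(D+1)^3\big\}K^{3/4}\leq\frac{C}{32}K^{3/4}. \]
If four positions are regular, then since (R1) fails, their entries $i_1<i_2<i_3<i_4$ occur only once each in $\hbf$, and
\[ 8|\Bcal|\leq CK^{3/4}<i_3-i_2. \]
It therefore suffices to count tuples with at least $2r-3$ irregular positions.

Once $j,l,m$ are fixed, each of (R1)--(R3) confines $i$ to $O(K^{3/4})$ values. This is clear for (R1). For (R2), the integer $l-j$ has at most $K^{1/4}$ divisors exceeding $K^{3/4}$, and each of them divides $i-j$ for $O(K^{1/4})$ values of $i$.

For (R3), note that $z_j,z_l,z_m$ cannot all vanish when $y\neq0$. By Lemma \ref{lemma_triple}, there are $O(K)$ points with $y\neq0$ and $z_j,z_l,z_m\in\Sigma$. By Lemma \ref{lemma_few}, each of these points satisfies $z_i\in\Sigma\setminus\{0\}$ for $O(K^{1/2})$ values of $i\leq K$. There are thus $O(K^{3/2})$ incidences in all, and only $O(K^{3/4})$ values of $i$ can take part in more than $K^{3/4}$ of them.

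Now take a tuple with at least $2r-3$ irregular positions, and choose at most three witnesses for each. Join two irregular positions if one is a chosen witness for the other. A subgraph on $n$ vertices has at most $3n$ edges, so it has a vertex of degree at most $6$. The graph is therefore $7$-colourable. Hence there is a set $I$ of at least $(2r-3)/7$ irregular positions all of whose chosen witnesses lie outside $I$.

There are $O(1)$ possible sets $I$. Given $I$ and the entries outside it, each entry in $I$ has $O(K^{3/4})$ possible values. The number of tuples is consequently
\[ \ll\max_IK^{2r-|I|/4}\leq K^{2r-(2r-3)/28}. \]
This proves Lemma \ref{lemma_count}, and with it Propositions \ref{prop_moment} and \ref{prop_S}.

\section{Concluding arguments}

\subsection{Proof of Theorem \ref{thm_main}}
We may suppose that $p$ is large in terms of $d,D,\kappa$. If $H>p$, we cut the interval into pieces of lengths between $p/2$ and $p$. So it is enough to treat $\frac12p^{3/4+\kappa}\leq H\leq p$. Put $M'=M+3$, so that $5\leq M'\leq5d^2$, and choose
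\[ K=\lceil p^{\kappa/M'}\rceil,\qquad r=\lceil21M'/\kappa\rceil+2. \]
Then $K^2\leq H$ and $r\leq22M'/\kappa$. Also $2r-3\geq42M'/\kappa$, so that $K^{(2r-3)/28}\geq p^{3/2}$. Proposition \ref{prop_S} now gives
\[ \frac{|S(N,H)|}{H}\ll\frac1K+\Big(\frac{K^{M'}p^{3/2}}{H^2}\Big)^{1/2r}\ll p^{-\kappa/M'}+p^{-\kappa/2r}\ll p^{-\kappa^2/(44M')}. \]
Since $44M'\leq220d^2$, the theorem follows.

Put $H_0=\lceil p^{3/4+\kappa}\rceil$. A sum of length less than $H_0$ is the difference of two sums with lengths in $[H_0,2H_0]$. Hence for every $H\geq1$,
\beq\label{allH}
|S(N,H)|\ll(H+p^{3/4+\kappa})\,p^{-\delta}.
\eeq

\subsection{Proof of Corollary \ref{cor}}
We take $\psi$ principal and $d=1$. The factor $\psi$ removes only $O(1+H/p)$ terms, which is negligible. For the first sum, write
\[ \chi(w_n)=\chi(\mu)^n\,\chi\big((an+b)(\lambda/\mu)^n+c\big). \]
Here $\chi(\mu)^n$ is a linear phase, and $f(z)=z+c$ satisfies Condition \ref{cond}.

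For the second sum we may suppose that $p>m$. Write $n=mn'+n_0$ with $0\leq n_0<m$. Then
\[ g^n+cn^m=g^{mn'}f\big((mn'+n_0)g^{-n'}\big),\qquad f(z)=cz^m+g^{n_0}. \]
The roots of $f$ are simple and nonzero, so (\ref{allH}) applies to the sum over $n'$ for each $n_0$.

Finally, the indicator function of the primitive roots is
\[ \frac{\varphi(p-1)}{p-1}\sum_\chi c_\chi\,\chi, \]
where $c_\chi=1$ for the principal character and $\sum_\chi|c_\chi|$ is the number of squarefree divisors of $p-1$, which is $O_\varepsilon(p^\varepsilon)$. The non-principal characters are covered by the first estimate. By Lemma \ref{lemma_few}, $w_n$ vanishes for $O(H^{1/2}+Hp^{-1/2})$ values of $n\in(N,N+H]$, so the principal character supplies the main term.

\subsection{Remarks on the scope of the method}
The exponent $3/4$ is the limit of this argument, because Theorem \ref{thm_complete} already exhibits square-root cancellation in $p$. We do not expect it to be the true threshold, and we have not optimized $\delta$. The proof also depends on the shifted sequence having three parameters. For $g^n+P(n)$ with a general polynomial $P$, or for a ternary recurrence with three distinct roots, there are four. Square-root cancellation would then require $H>p$, and we prove nothing about those cases.

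\begin{thebibliography}{99}

\bibitem{SGA4} M.~Artin, A.~Grothendieck and J.-L.~Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas (SGA 4), Tome 3}, Lecture Notes in Math. 305, Springer, 1973.

\bibitem{BBD82} A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem{Bou05} J.~Bourgain, \emph{Mordell's exponential sum estimate revisited}, J. Amer. Math. Soc. 18 (2005).

\bibitem{Bur62} D.~A. Burgess, \emph{On character sums and primitive roots}, Proc. London Math. Soc. (3) 12 (1962).

\bibitem{Cha10} M.-C. Chang, \emph{An estimate of incomplete mixed character sums}, in: An irregular mind, Bolyai Soc. Math. Stud. 21, 2010.

\bibitem{Chu26} R.~Chu, \emph{Short character sums of inhomogeneous polynomials}, arXiv:2609.04092.

\bibitem{CDO03} D.~Cohen, A.~Dimca and P.~Orlik, \emph{Nonresonance conditions for arrangements}, Ann. Inst. Fourier 53 (2003).

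\bibitem{SGA45} P.~Deligne, \emph{Cohomologie \'etale (SGA $4\frac12$)}, Lecture Notes in Math. 569, Springer, 1977.

\bibitem{Del80} P.~Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES 52 (1980).

\bibitem{DW92} E.~Dobrowolski and K.~S. Williams, \emph{An upper bound for the sum $\sum_{n=a+1}^{a+H}f(n)$ for a certain class of functions $f$}, Proc. Amer. Math. Soc. 114 (1992).

\bibitem{EV86} H.~Esnault and E.~Viehweg, \emph{Logarithmic de Rham complexes and vanishing theorems}, Invent. Math. 86 (1986).

\bibitem{EPSW03} G.~Everest, A.~van der Poorten, I.~Shparlinski and T.~Ward, \emph{Recurrence sequences}, Math. Surveys Monogr. 104, Amer. Math. Soc., 2003.

\bibitem{FKMRRS17} \'E.~Fouvry, E.~Kowalski, Ph.~Michel, C.~S. Raju, J.~Rivat and K.~Soundararajan, \emph{On short sums of trace functions}, Ann. Inst. Fourier 67 (2017).

\bibitem{FM98} \'E.~Fouvry and Ph.~Michel, \emph{Sur certaines sommes d'exponentielles sur les nombres premiers}, Ann. Sci. \'Ecole Norm. Sup. (4) 31 (1998).

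\bibitem{FI85} J.~Friedlander and H.~Iwaniec, \emph{Incomplete Kloosterman sums and a divisor problem}, Ann. of Math. (2) 121 (1985).

\bibitem{HBP15} D.~R. Heath-Brown and L.~B. Pierce, \emph{Burgess bounds for short mixed character sums}, J. London Math. Soc. (2) 91 (2015).

\bibitem{Hoo76} C.~Hooley, \emph{Applications of sieve methods to the theory of numbers}, Cambridge Univ. Press, 1976.

\bibitem{Ill81} L.~Illusie, \emph{Th\'eorie de Brauer et caract\'eristique d'Euler--Poincar\'e (d'apr\`es P.~Deligne)}, Ast\'erisque 82--83 (1981).

\bibitem{IK04} H.~Iwaniec and E.~Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ. 53, 2004.

\bibitem{KMS17} E.~Kowalski, Ph.~Michel and W.~Sawin, \emph{Bilinear forms with Kloosterman sums and applications}, Ann. of Math. (2) 186 (2017).

\bibitem{LS07} F.~Luca and I.~E. Shparlinski, \emph{Pseudoprime Cullen and Woodall numbers}, Colloq. Math. 107 (2007).

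\bibitem{Nor83} M.~V. Nori, \emph{Zariski's conjecture and related problems}, Ann. Sci. \'Ecole Norm. Sup. (4) 16 (1983).

\bibitem{Pie20} L.~B. Pierce, \emph{Burgess bounds for short character sums evaluated at forms II: the mixed case}, arXiv:2002.03435.

\bibitem{PX20} L.~B. Pierce and J.~Xu, \emph{Burgess bounds for short character sums evaluated at forms}, arXiv:1907.03108.

\bibitem{Shp13} I.~E. Shparlinski, \emph{On some exponential sums with exponential and rational functions}, Rocky Mountain J. Math. 43 (2013).

\bibitem{Xu20} J.~Xu, \emph{Stratification for multiplicative character sums}, Int. Math. Res. Not. (2020).

\bibitem{Yu01} H.~B. Yu, \emph{Estimates of character sums with exponential function}, Acta Arith. 97 (2001).

\end{thebibliography}

\end{document}
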